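\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\coop}{\mathrm{coop}}
\renewcommand{\k}{{\mathbb K}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
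\newcommand{\NB}{{\mathfrak B}}
\newcommand{\ot}{\otimes}
\newcommand{\tF}{\widetilde F}
\newcommand{\ursn}{{\mathfrak u}_{r,s}({\mathfrak{sl}}_n)}

\begin{document}

\title{Yetter-Drinfeld Modules Under Monoidal Equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all correspondences between simple Yetter-Drinfeld modules that are
induced by monoidal equivalences, for a class of finite-dimensional Hopf algebras
containing every pointed one with abelian group of grouplike elements. Each
correspondence is a product of Weyl groupoid reflections followed by an
equivalence at the level of the coradicals. This gives necessary and sufficient
conditions for the module categories of two Drinfeld doubles to be monoidally
equivalent, or to be braided equivalent. As an application, we classify the
doubles of the Borel subalgebras of the restricted two-parameter quantum groups
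$\ursn$ up to both kinds of equivalence.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a finite-dimensional graded Hopf algebra whose degree zero component
is the group algebra of an abelian group $G$. Radford \cite{radford} showed that
the simple Yetter-Drinfeld $H$-modules are labeled by the pairs
$(\beta,g)\in\widehat G\times G$. By a theorem of Majid and Oeckl \cite{MO},
twisting $H$ by a 2-cocycle $\sigma$ does not change the monoidal category
$\Y(H)$ of Yetter-Drinfeld modules. Benkart, Pereira, and Witherspoon
\cite[Thm.~3.9]{BPW} computed the effect of this equivalence on the labels when
$\sigma$ is induced from $G$. It is
\begin{equation}\label{eq:bpw}
(\beta,g)\mapsto(\beta_{g,\sigma},g),\qquad
\beta_{g,\sigma}(h)=\sigma(g,h)\,\sigma(h,g)^{-1}\beta(h).
\end{equation}

More equivalences have been found since then. Angiono \cite{angiono} and Angiono
and Garc\'ia Iglesias \cite{AG} proved that every finite-dimensional pointed Hopf
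algebra with abelian group is a cocycle twist of a bosonized Nichols algebra, in
general by a cocycle that is not induced from the group. Andruskiewitsch and
Angiono \cite{AA} used such twists to parametrize simple modules. Building on work
of Heckenberger and Schneider \cite{HS}, Barvels, Lentner, and Schweigert
\cite{BLS} showed that reflections of Nichols algebras also give equivalences.
Lentner and Priel \cite{LP} studied the groups of autoequivalences that arise from
constructions of these kinds. Results in the converse direction have been obtained
for particular families: Bontea and Nikshych \cite{BN} treated doubles of the
Hopf algebras $E(n)$, and Davydov, Etingof, and Nikshych \cite{DEN} treated small
quantum groups.

In this paper, we extend \eqref{eq:bpw} to all monoidal equivalences, and we allow
any semisimple Hopf algebra $K$ in place of the group algebra. For graded Hopf
algebras, Theorem~\ref{thm:graded} shows that an equivalence $\Y(H)\to\Y(H')$
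yields an equivalence $f:\Y(K)\to\Y(K')$, and that the label of the image of a
simple module is $f$ applied to an extremal component of that module. Our main
result, Theorem~\ref{thm:main}, concerns arbitrary cocycle twists of bosonized
Nichols algebras. It says that the label changes by an explicit product of
reflections followed by $f$, and it says exactly which reflections and which $f$
can occur. In particular, it decides when $\Y(H)$ and $\Y(H')$ are equivalent,
either as monoidal or as braided categories. Braided equivalence of centers is the
same as categorical Morita equivalence (see \cite{SY}), so these Hopf algebras are
also classified up to Morita equivalence of their module categories.

The main step is to show that a monoidal equivalence can be made compatible with
gradings. We view a grading as a one-parameter group of autoequivalences and use
the conjugacy of maximal tori, an idea that Rouquier \cite{rouquier} applied to
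derived and stable equivalences of algebras. What makes it effective here is that
the forgetful functor on $\Y(H)$ has no deformations of degree zero
(Lemma~\ref{lem:torus}).

In Section~\ref{sec:rqg}, we write out the formulas for abelian groups and apply
them to the Borel subalgebras $H_{r,s}$ of $\ursn$. These were classified up to
twists induced from the group in \cite[Thm.~4.12]{BPW}, and their simple
Yetter-Drinfeld modules were used in \cite{HX} in the study of isomorphism classes.
We classify the categories $\Y(H_{r,s})$ themselves. One would like the main
theorem to hold for every finite-dimensional pointed Hopf algebra. We obtain this
when the group is abelian, but not in general; see Remark~\ref{rem:limits}.

\section{Preliminaries}

\noindent{\bf Drinfeld doubles and socles}\medskip

The field $\k$ is algebraically closed of characteristic 0. Hopf algebras and
modules are finite dimensional, and functors are $\k$-linear. We will use several
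times that such a Hopf algebra has no nonzero primitive elements; dually,
$\Ext^1(\k,\k)=0$ over it.

Let $\Y(H)$ be the category of left-right Yetter-Drinfeld $H$-modules, with
coaction $\delta(x)=\sum x_{(0)}\ot x_{(1)}$. It is the category of modules over
the double $D(H)$, which is $(H^*)^{\coop}\ot H$ as a coalgebra and has product
$$(p\ot h)(p'\ot h')=\sum p\,\big(h_{(1)}\rightharpoonup p'\leftharpoonup
S^{-1}(h_{(3)})\big)\ot h_{(2)}h'.$$
When discussing Nichols algebras, we identify $\Y(H)$ with the category of
left-left modules by means of the coaction $x\mapsto\sum S(x_{(1)})\ot x_{(0)}$.
Accordingly, the braiding is
\begin{equation}\label{eq:braiding}
c(x\ot y)=\sum_i S(h_i)y\ot h^ix,
\end{equation}
where $(h_i)$ and $(h^i)$ are dual bases of $H$ and $H^*$. We write
$\overline{\cC}$ for a braided category $\cC$ with the reverse braiding
$\bar c_{X,Y}=c_{Y,X}^{-1}$. The category $\Y(H)$ is the center of the category of
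$H$-comodules. Hence it is factorizable \cite[Prop.~8.6.3]{EGNO}: the functor
\begin{equation}\label{eq:fact}
\Y(H)\boxtimes\overline{\Y(H)}\to\mathcal Z(\Y(H)),\qquad
X\boxtimes Y\mapsto(X,c_{X,-})\ot(Y,\bar c_{Y,-}),
\end{equation}
is an equivalence. In particular, $c_{L,-}\ne\bar c_{L,-}$ for every simple
$L\not\cong\k$.

Suppose the coradical $K$ of $H$ is a Hopf subalgebra. For $X\in\Y(H)$, we write
$\soc X=\delta^{-1}(X\ot K)$ for the socle of $X$ {\em as a comodule}. It is an
object of $\Y(K)$.

\medskip\noindent{\bf Graded Hopf algebras}\medskip

A {\em graded Hopf algebra} will always mean $H=\bigoplus_{n\ge0}H_n$ with $K=H_0$
semisimple. Then $K$ is also cosemisimple \cite{LR}, so it is the coradical of
$H$, and $A=D(K)$ is semisimple. Call the given grading $\xi$. It extends to
$D=D(H)$, with $H_n^*$ in degree $-n$. The Hopf subalgebras $D^+=K^*\ot H$ and
$D^-=H^*\ot K$ lie in nonnegative and nonpositive degrees respectively, and each
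has a Hopf algebra projection $\pi$ onto its degree zero component $A$. For
$Z\in\Y(K)$, put
$$M(Z)=D\ot_{D^-}Z\cong D^+\ot_AZ\cong H\ot_KZ,$$
graded with $Z$ in degree 0. Since $\soc X$ is the subspace of $X$ annihilated by
$D^-_{<0}$, we have
\begin{equation}\label{eq:adj}
\Hom(M(Z),X)=\Hom(Z,\soc X).
\end{equation}

A {\em $K$-grading} of $H$ is a $\Z$-grading $\eta$ of the Hopf algebra $H$ for
which each $H_n$ is a graded subspace and $K$ has degree 0. Negative degrees are
allowed. It extends to $D$, and we let $\eta_t$ ($t\in\k^\times$) be the
automorphism that multiplies degree $n$ by $t^n$. Let $\Y(H)^\eta$ be the monoidal
category of $\eta$-graded $D$-modules and degree-preserving maps. The components
$X_n$ of such a module are objects of $\Y(K)$. We write $\min X$ for the least $n$
with $X_n\neq0$, and call $X$ {\em nonnegative} if $X_n=0$ for $n<0$.

We use the following standard facts, which also hold for bigradings (see
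\cite{GG}). Every simple module has a grading, unique up to shift. The radical of a
graded module is graded, and its head is a direct sum of graded submodules that are
simple as ungraded modules. For a simple module $L$, we let $L^\eta\in\Y(K)$ be its
component of lowest $\eta$-degree.

The next lemma is well known; see \cite{radford,AHS,AA}.

\begin{lemma}\label{lem:simple}
Let $H$ be a graded Hopf algebra.
\begin{itemize}
\item[(a)] For simple $Z\in\Y(K)$, the head $L(Z)$ of $M(Z)$ is simple. The map
$Z\mapsto L(Z)$ is a bijection on isomorphism classes of simple objects, with
inverse $L\mapsto\soc L=L^\xi$.
\item[(b)] Extend $L(-)$ additively. If a $\xi$-graded module $X$ is nonnegative
and is generated by $X_0$, then its head is $L(X_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $Z$ simple, a graded submodule of $M(Z)$ is proper exactly when its degree 0
component vanishes. So there is a unique maximal one, and the head is simple. Now
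let $L$ be simple and graded with $\min L=0$. Its socle is graded and contains
$L_0$. If $Z$ is a simple $A$-submodule of $\soc L$ in degree $m$, then
$L=DZ=HZ\subseteq Z\oplus L_{>m}$. Hence $m=0$ and $Z=L_0$, and (a) follows from
\eqref{eq:adj}. In (b), $X$ is the quotient of $M(X_0)$ by a graded submodule with
zero component in degree 0, and such a submodule lies in the radical.
\end{proof}

Neither $M(Z)$ nor the socle depends on the grading. Thus $L^\eta=\soc L$ whenever
$\eta$ is {\em positive}, that is, nonnegative with degree zero component $K$.

Suppose that $H=\NB(V)\#K$ is the bosonization of the Nichols algebra of
$V\in\Y(K)$. Then $M(\k)=\NB(V)$, and its radical is generated by the degree one
component $V$. Part (b) gives
\begin{equation}\label{eq:V}
\rad M(\k)/\rad^2M(\k)\cong L(V).
\end{equation}

\section{Cocycle twists}

We first remove from \eqref{eq:bpw} the restrictions on the cocycle and on the
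coradical. This step is elementary, and it reduces our problem to the graded case.

Let $\sigma:H\ot H\to\k$ be a 2-cocycle. The twist $H^\sigma$ is the coalgebra $H$
with product
$\sum\sigma(a_{(1)}\ot b_{(1)})a_{(2)}b_{(2)}\sigma^{-1}(a_{(3)}\ot b_{(3)})$.
For $X\in\Y(H)$, let $X^\sigma$ be the comodule $X$ with the action
\begin{equation}\label{eq:twist}
a\cdot^\sigma x=\sum\sigma\big((a_{(2)}x_{(0)})_{(1)}\ot a_{(1)}\big)\,
(a_{(2)}x_{(0)})_{(0)}\,\sigma^{-1}(a_{(3)}\ot x_{(1)}).
\end{equation}
Then $X\mapsto X^\sigma$ is a braided equivalence $\Y(H)\to\Y(H^\sigma)$
\cite{MO,CZ}.

\begin{thm}\label{thm:twist}
Let $H$ be a graded Hopf algebra, let $\sigma$ be any 2-cocycle on $H$, and let
$\sigma_0$ be its restriction to $K$. Taking socles is a bijection from the simple
objects of $\Y(H^\sigma)$ to those of $\Y(K^{\sigma_0})$, and
$\soc(L(Z)^\sigma)=Z^{\sigma_0}$.

In particular, let $K=\k G$ for any finite group $G$. Label the simple objects of
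$\Y(\k G)$ by pairs $(\beta,g)$, where $g$ represents a conjugacy class and $\beta$
is an irreducible representation of its centralizer. Then twisting by $\sigma$ acts
on the labels by \eqref{eq:bpw}.
\end{thm}

\begin{proof}
The coradical of $H^\sigma$ is the Hopf subalgebra $K^{\sigma_0}$, and $X$ and
$X^\sigma$ have the same socle as a subspace. If $a\in K$ and $x\in\soc X$, then all
arguments of $\sigma^{\pm1}$ in \eqref{eq:twist} lie in $K$. So
$\soc(X^\sigma)=(\soc X)^{\sigma_0}$. Twisting by $\sigma$ and by $\sigma_0$ are
equivalences, so the first part follows from Lemma~\ref{lem:simple}. For the second,
take $\delta(x)=x\ot g$ and let $h\in G$ commute with $g$. Then \eqref{eq:twist}
reads $h\cdot^\sigma x=\sigma(g,h)\sigma(h,g)^{-1}hx$.
\end{proof}

\begin{definition}
A Hopf algebra is {\em of Nichols type} if it is a cocycle twist of $\NB(V)\#K$ for
some semisimple Hopf algebra $K$ and some $V\in\Y(K)$.
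\end{definition}

\begin{thm}[Angiono \cite{angiono}; Angiono and Garc\'ia Iglesias \cite{AG}]
\label{thm:AG}
Every finite-dimensional pointed Hopf algebra with abelian group of grouplike
elements is of Nichols type.
\end{thm}

Let $H=(\NB(V)\#K)^\sigma$. The twist of $\NB(V)\#K$ by
$\sigma_0\circ(\pi\ot\pi)$ is $\NB(V^{\sigma_0})\#K^{\sigma_0}$, and $H$ is a twist
of this Hopf algebra by a cocycle that is trivial on its coradical. So we may and
do assume that $\sigma_0$ is trivial. Then $K$ is the coradical of $H$, and $V$ is
its infinitesimal braiding. By Theorem~\ref{thm:twist}, there is a braided
equivalence $\Y(H)\simeq\Y(\NB(V)\#K)$ that preserves socles. We again write $L(Z)$
for the simple object of $\Y(H)$ with socle $Z$.

\section{Monoidal equivalences}

In this section, $H$ and $H'$ are graded Hopf algebras, and primes denote the data
attached to $H'$. Our goal is the following theorem.

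\begin{thm}\label{thm:graded}
Let $F:\Y(H)\to\Y(H')$ be a monoidal equivalence. There exist a $K$-grading $\eta$
of $H$ and a monoidal equivalence $f:\Y(K)\to\Y(K')$ such that
$$\soc F(L)\cong f(L^\eta)\qquad\text{for every simple }L\in\Y(H).$$
If $F$ is braided, then $f$ may be taken to be braided.
\end{thm}

\noindent{\bf Automorphisms of the double}\medskip

Let $\mathbb A$ be the identity component of the algebraic group of Hopf algebra
automorphisms of $D$ that preserve $\xi$. An automorphism $a$ of $H$ induces the
automorphism $(a^*)^{-1}\ot a$ of $D$, and this preserves the braiding.

\begin{lemma}\label{lem:aut}
Every element of $\mathbb A$ is induced by a graded automorphism of $H$ that is
the identity on $K$. In particular, one-parameter subgroups of $\mathbb A$ are
$K$-gradings of $H$.
\end{lemma}

\begin{proof}
Let $\psi\in\mathbb A$. As a graded algebra, $D^*=H^{\op}\ot H^*$. The ideal
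generated by its elements of positive degree is $H_{>0}\ot H^*$, whose annihilator
in $D$ is $D^+$. Hence $\psi$ preserves $D^+$, and similarly $D^-$. So it preserves
$A=D^+\cap D^-$. The automorphism group of $A$ is finite \cite{radford-aut} and
$\mathbb A$ is connected, so $\psi|_A=\id$. Since
$$H=\{x\in D^+\mid(\id\ot\pi)\Delta(x)\in D^+\ot K\},$$
$\psi$ preserves $H$, and similarly $H^*$. After composing with the inverse of the
automorphism induced by $\psi|_H$, we have $\psi(p\ot h)=(p\circ a)\ot h$, where $a$
is a graded automorphism of $H$ with $a|_K=\id$. We must show that $a=\id$.

Put $y\triangleleft h=\sum S^{-1}(h_{(2)})yh_{(1)}$ for $y,h\in H$. Applying
$\id\ot\varepsilon$ to the product $(\varepsilon\ot h)(p\ot1)$ gives the functional
$y\mapsto p(y\triangleleft h)$. As $\psi$ is multiplicative, we get
$a(y)\triangleleft h=a(y\triangleleft h)=a(y)\triangleleft a(h)$. Thus
$y\triangleleft(a(h)-h)=0$ for all $y,h$.

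Write $H=R\#K$, and suppose $n$ is the least degree in which $a\ne\id$. Then
$P=(a-\id)(R_n)$ is a nonzero subobject of $R$ in $\Y(K)$. By the minimality of $n$,
each $v\in P$ satisfies $\Delta(v)=v\ot1+\sum v_{(-1)}\ot v_{(0)}$. For $y\in K$,
$$0=y\triangleleft v=yv+\sum S^{-1}(v_{(0)})\,y\,v_{(-1)}.$$
Applying $\vartheta=\id\ot\varepsilon:R\#K\to R$ gives
$y\cdot v=-\varepsilon(y)\vartheta(S^{-1}v)$, and comparison with $y=1$ shows that
$K$ acts trivially on $P$. So the braiding on the subalgebra generated by $P$ is the
flip. This subalgebra is then an ordinary Hopf algebra with nonzero primitive
elements, which is impossible.
\end{proof}

Following Davydov \cite{davydov}, a {\em twisted isomorphism} $D'\to D$ is a pair
$(\phi,J)$, where $\phi:D'\to D$ is an isomorphism of augmented algebras and
$J\in D\ot D$ is an invertible element such that
$(\varepsilon\ot\id)J=(\id\ot\varepsilon)J=1$ and
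$$J\,(\phi\ot\phi)\Delta(x)=\Delta(\phi(x))\,J,\qquad
(\Delta\ot\id)(J)\,(J\ot1)=(\id\ot\Delta)(J)\,(1\ot J).$$
Restriction along $\phi$, with tensor structure $J$, is a monoidal equivalence
$\Y(H)\to\Y(H')$. Every monoidal equivalence is isomorphic to one of this form
\cite[Thm.~2.2]{NS}. Twisted isomorphisms compose by the rule
$(\phi,J)(\psi,I)=(\phi\psi,\,J\,(\phi\ot\phi)(I))$.

The twisted automorphisms of $D$ form an affine algebraic group $\cG$ (compare
\cite{DEN}). We regard $\mathbb A$ as a subgroup via $\psi\mapsto(\psi,1\ot1)$. Let
$\mathbb U$ be the connected group of units $u\in D$ of $\xi$-degree 0 with
$\varepsilon(u)=1$. The homomorphism
$$\iota:\mathbb U\to\cG,\qquad\iota(u)=\big(\Ad u,\ \Delta(u)(u\ot u)^{-1}\big),$$
has finite kernel, as its kernel consists of grouplike elements. Fix a maximal torus
$\mathbb T$ of $\mathbb A$. It contains the central one-parameter subgroup $\xi$. Fix
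also a maximal torus $\mathbb S$ of $\cG$ containing $\mathbb T$.

\begin{lemma}\label{lem:torus}
We have $\mathbb S\subseteq\iota(\mathbb U)\,\mathbb T$.
\end{lemma}

\begin{proof}
Let $C$ be the identity component of the centralizer of $\xi$ in $\cG$. For
$(\phi,J)\in C$, the map $\phi$ is graded and $J$ has degree 0. Since
$(\phi,J)\iota(u)(\phi,J)^{-1}=\iota(\phi(u))$, the subgroup $\iota(\mathbb U)$ is
normal in $C$. We claim that $C=\iota(\mathbb U)\mathbb A$.

An element of the Lie algebra of $C$ is a pair $(\partial,j)$, where $j\in D\ot D$
has degree 0, is annihilated by $\varepsilon\ot\id$, and satisfies
$$(\Delta\ot\id)j+j\ot1=(\id\ot\Delta)j+1\ot j.$$
So $j$ is a 2-cocycle in the cobar complex of $D$, which computes
$\Ext_{D^*}(\k,\k)$. Now $D^*=H^{\op}\ot H^*$, and $\Ext^1(\k,\k)$ vanishes over each
factor. The K\"unneth formula therefore gives
$$\Ext^2_{D^*}(\k,\k)=\Ext^2_{H^{\op}}(\k,\k)\oplus\Ext^2_{H^*}(\k,\k).$$
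Each factor is graded by degrees of a single sign, so the degree 0 part of the right
side is $\Ext^2_{K^{\op}}(\k,\k)\oplus\Ext^2_{K^*}(\k,\k)=0$. Hence
$j=\Delta(u)-u\ot1-1\ot u$ for some $u$ of degree 0, and necessarily
$\varepsilon(u)=0$. Then $(\partial,j)-d\iota(u)=(\partial',0)$, where $\partial'$ is
a graded derivation and coderivation of $D$. In characteristic 0, $\partial'$ lies in
the Lie algebra of $\mathbb A$. Thus the closed connected subgroup
$\iota(\mathbb U)\mathbb A$ has the same Lie algebra as $C$, which proves the claim.

It follows that $\mathbb A$ maps onto $C/\iota(\mathbb U)$, so the image of
$\mathbb T$ is a maximal torus there. As $\mathbb T\subseteq\mathbb S\subseteq C$, the
tori $\mathbb S$ and $\mathbb T$ have the same image.
\end{proof}

\noindent{\bf Graded lifts}\medskip

\begin{definition}
A {\em graded lift} of a monoidal equivalence $F:\Y(H)\to\Y(H')$ consists of a
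$K$-grading $\eta$ of $H$, a positive multiple $\eta'$ of $\xi'$, and a monoidal
equivalence $\tF:\Y(H)^\eta\to\Y(H')^{\eta'}$ that becomes $F$ when the gradings are
forgotten and satisfies $\min\tF(X)=\min X$ for all $X\neq0$.
\end{definition}

\begin{prop}\label{prop:lift}
For every monoidal equivalence $F:\Y(H)\to\Y(H')$, there is a monoidal equivalence
that induces the same bijection on simple modules and has a graded lift. It is
braided if $F$ is.
\end{prop}

\begin{proof}
Represent $F$ by $\Phi=(\phi,J)$. Then $t\mapsto\Phi\,\xi'_t\,\Phi^{-1}$ is a
one-parameter subgroup of $\cG$. Some $\gamma$ in the identity component of $\cG$
conjugates it into $\mathbb S$. Replace $\Phi$ by $\gamma\Phi$. This does not change
the bijection on simple modules, because a connected group of automorphisms of $D$
fixes each simple factor of $D/\rad D$. If $F$ is braided, we carry out this step in
the closed subgroup of $\cG$ that preserves the braiding. By Lemmas~\ref{lem:aut} and
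\ref{lem:torus}, that subgroup contains $\mathbb S$.

By Lemma~\ref{lem:torus}, the torus $\mathbb S$ is the product of $\mathbb T$ and
$(\mathbb S\cap\iota(\mathbb U))^\circ$. So for a suitable positive multiple $\eta'$
of $\xi'$, we have $\Phi\,\eta'_t\,\Phi^{-1}=\iota(u_t)\,\eta_t$, where $\eta$ is a
one-parameter subgroup of $\mathbb T$, and $u$ is a one-parameter subgroup of
$\mathbb U$ with $\iota(u_t)\in\mathbb S$. Explicitly,
\begin{equation}\label{eq:intertwine}
\phi\,\eta'_t=\Ad(u_t)\,\eta_t\,\phi,\qquad
J\,(u_t\ot u_t)=\Delta(u_t)\,(\eta_t\ot\eta_t)(J).
\end{equation}
By Lemma~\ref{lem:aut}, $\eta$ is a $K$-grading. Each $u_t$ has $\eta$-degree 0,
since $\iota(u_t)$ commutes with the connected group $\mathbb T$ and $\iota$ has
finite kernel.

For $X\in\Y(H)^\eta$, let $t_X$ act by $t^n$ on $X_n$, and put $t'_X=u_tt_X$. The two
factors commute, so $t'_X$ defines a new grading of the vector space $X$. By the
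first equation in \eqref{eq:intertwine}, this makes $F(X)$ an $\eta'$-graded
$D'$-module, which we call $\tF(X)$. The construction is reversed by
$t_X=u_t^{-1}t'_X$. The second equation gives
$$J\,(t'_X\ot t'_Y)=\Delta(u_t)\,(\eta_t\ot\eta_t)(J)\,(t_X\ot t_Y)
=t'_{X\ot Y}\,J.$$
Hence $\tF$ is a monoidal equivalence.

Finally, write $u_t=\sum_{|j|\le N}t^je_j$ with orthogonal idempotents $e_j\in D$. The
new degree of $e_jX_n$ is $n+j$, so $|\min\tF(X)-\min X|\le N$ for all $X\ne0$.
Applying this to $X^{\ot m}$ gives $m\,|\min\tF(X)-\min X|\le N$ for every $m$.
Therefore $\min\tF(X)=\min X$.
\end{proof}

\begin{prop}\label{prop:descent}
Let $\tF$ be a graded lift of $F$.
\begin{itemize}
\item[(a)] There are a monoidal equivalence $f:\Y(K)\to\Y(K')$ and a monoidal natural
isomorphism $\tF(X)_0\cong f(X_0)$ for nonnegative $X\in\Y(H)^\eta$.
\item[(b)] If $X,Y\in\Y(H)^\eta$ are simple with $\min X=\min Y=0$, then $X_0$ is
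simple, and the braiding of $\Y(H)$ restricts on $X_0\ot Y_0$ to that of $\Y(K)$.
\end{itemize}
\end{prop}

\begin{proof}
(a) On nonnegative modules, $X\mapsto X_0$ is an exact monoidal functor. A map of
nonnegative modules is bijective in degree 0 exactly when its kernel and cokernel lie
in positive degrees. This property is preserved by $\tF^{\pm1}$. Define
$$\Psi:\Y(K')\to\Y(K),\qquad\Psi(Z)=\big(\tF^{-1}M'(Z)\big)_0.$$
By \eqref{eq:adj}, there are unique graded maps
$$M'(Z_1\ot Z_2)\to M'(Z_1)\ot M'(Z_2),\qquad M'(\k)\to\k,\qquad M'(Y_0)\to Y$$
that are the identity in degree 0, where $Y\in\Y(H')^{\eta'}$ is nonnegative. By
uniqueness, the first two make $M'$ an oplax monoidal functor, and the third is natural
and compatible with this structure. Apply $\tF^{-1}$ and take degree 0. All three maps
become isomorphisms. So $\Psi$ is a monoidal functor, and $\Psi(\tF(X)_0)\cong X_0$
naturally and monoidally. It remains to show that $\Psi$ is an equivalence; we then
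take $f=\Psi^{-1}$.

For $Z\in\Y(K)$, the map
$b\ot z\mapsto\sum(b_{(1)}\ot1)\ot\pi(b_{(2)})z$ is an isomorphism
$D^+\ot_AZ\to(D^+\ot_A\k)\ot Z$ of $\eta$-graded $A$-modules. So the lowest
$\eta$-component of $M(Z)$ is $W\ot Z$, where $W\ne0$ is that of $M(\k)$. Shifting the
grading, we see that $W\ot Z$ is in the image of $\Psi$. Taking $Z=W^*\ot Z_1$ shows
that every $Z_1\in\Y(K)$ is a direct summand of an object in the image. Thus $\Psi$ is
a surjective tensor functor of fusion categories. By \cite[Prop.~6.3.4]{EGNO},
$\dim D(K)\le\dim D(K')$, and equality holds only if $\Psi$ is an equivalence. The
opposite inequality follows by applying Proposition~\ref{prop:lift} and the same
argument to $F^{-1}$.

(b) By (a) and Lemma~\ref{lem:simple}, $f(X_0)\cong\soc F(X)$, so $X_0$ is simple. The
$\eta$-grading of $X$ can be refined to a bigrading by $\eta$ and $\xi$, and then $X_0$
lies in a single $\xi$-degree. In \eqref{eq:braiding}, take $x\in X_0$ and $y\in Y_0$,
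and choose the $h_i$ homogeneous for both gradings. If $h_i$ has nonzero $\eta$-degree,
then $h^ix=0$ or $S(h_i)y=0$. If $h_i$ has $\eta$-degree 0 and positive $\xi$-degree,
then $h^ix=0$. The remaining terms are those with $h_i\in K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
By Proposition~\ref{prop:lift}, we may assume that $F$ has a graded lift. Grade a simple
module $L$ so that $\min L=0$. Then Proposition~\ref{prop:descent}(a) gives
$\soc F(L)=\tF(L)_0\cong f(L^\eta)$. In particular, every simple object of $\Y(K)$ is
of the form $L^\eta$. So if $F$ is braided, then $f$ is braided by
Proposition~\ref{prop:descent}(b) and its analogue for the positive grading $\eta'$.
\end{proof}

\section{Hopf algebras of Nichols type}

\noindent{\bf Reflections}\medskip

Let $\cA=\Y(K)$. For an object $V$ of a braided category $\cC$, let $\Y(V,\cC)$ be the
braided category of Yetter-Drinfeld modules over $\NB(V)$ in $\cC$. By
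\cite[Prop.~4.2.3]{bespalov}, Yetter-Drinfeld modules over a bosonization may be formed
in two stages. In particular, $\Y(\NB(V)\#K)=\Y(V,\cA)$, and the socle is the subobject
of $\NB(V)$-coinvariants.

Suppose $\NB(V)$ is finite dimensional, and choose a decomposition
$V=V_1\oplus\dots\oplus V_\theta$ into simple objects. The $i$th {\em reflection}
$\rho_iV$ is obtained by replacing $V_i$ with $V_i^*$, and replacing each $V_j$
($j\ne i$) with the last nonzero term of the sequence
$(\ad V_i)^m(V_j)\subseteq\NB(V)$, $m\geq0$.

\begin{thm}[\cite{AHS,HS,BLS}]\label{thm:refl}
The indicated summands of $\rho_iV$ are simple. Write $\NB(V)=P\#\NB(V_i)$, where $P$ is
the algebra of coinvariants. Then $\NB(\rho_iV)\cong P\ot\NB(V_i^*)$ as objects of $\cA$,
and there is a braided equivalence $\Omega_i:\Y(V,\cA)\to\Y(\rho_iV,\cA)$ that does not
change underlying objects of $\cA$.
\end{thm}

The construction in \cite{BLS} is valid in any braided category. It is given by formulas
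in the structure maps and the pairing of $\NB(V_i)$ with $\NB(V_i^*)$. So if each $V_j$
is assigned an integer degree, and $V_i^*$ the degree opposite to that of $V_i$, then the
theorem also holds for graded objects, and $\Omega_i$ does not change the grading.

For a simple object $Z\in\cA$, let $\tau_i(Z)$ be the last nonzero term of the sequence
$V_i^{\,m}\cdot Z\subseteq L(Z)$, $m\ge0$.

\begin{lemma}\label{lem:tau}
The socle of $\Omega_iL(Z)$ is $\tau_i(Z)$.
\end{lemma}

\begin{proof}
Give $V_i$ degree $-1$ and all other $V_j$ a large degree. Then $\rho_iV$ lies in
positive degrees, so the socle of $\Omega_iL(Z)$ is its lowest component. This is also
the lowest component of $L(Z)=\NB(V)\cdot Z$, which is $\tau_i(Z)$.
\end{proof}

A {\em reflection sequence} $w$ is a decomposition of $V$ into simple objects together
with a possibly empty sequence of indices $i_1,\dots,i_k$. We put
$wV=\rho_{i_k}\cdots\rho_{i_1}V$, $\Omega_w=\Omega_{i_k}\cdots\Omega_{i_1}$, and
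$\tau_w=\tau_{i_k}\cdots\tau_{i_1}$. Here each factor is formed using the object produced
by the preceding reflections.

\medskip\noindent{\bf The correspondence of simple modules}\medskip

\begin{definition}
A monoidal equivalence $f:\cC\to\cC'$ between braided categories {\em preserves the
braiding at} $U\in\cC$ if it carries $c_{U,-}$ and $c_{-,U}$ to $c'_{f(U),-}$ and
$c'_{-,f(U)}$. It {\em reverses the braiding at} $U$ if the same holds with $\bar c'$ in
place of $c'$.
\end{definition}

\begin{thm}\label{thm:main}
Let $H$ and $H'$ be of Nichols type, with coradicals $K,K'$ and infinitesimal braidings
$V,V'$. A bijection $\varphi$ from the isomorphism classes of simple objects of $\Y(H)$
to those of $\Y(H')$ is induced by a monoidal equivalence if and only if there are a
reflection sequence $w$ for $V$ and a monoidal equivalence $f:\Y(K)\to\Y(K')$ such that
\begin{itemize}
\item[(i)] $f(wV)\cong V'$;
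\item[(ii)] at each simple summand of $wV$, $f$ preserves or reverses the braiding;
\item[(iii)] $\varphi(L(Z))=L'(f(\tau_wZ))$ for every simple $Z\in\Y(K)$.
\end{itemize}
It is induced by a braided equivalence if and only if this holds with $f$ braided.

In particular, $\Y(H)$ and $\Y(H')$ are monoidally equivalent if and only if some pair
$(w,f)$ satisfies {\rm(i)} and {\rm(ii)}. They are braided equivalent if and only if some
pair with $f$ braided satisfies {\rm(i)}.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:twist}, we may assume that $H=\NB(V)\#K$ and $H'=\NB(V')\#K'$. Put
$\cA=\Y(K)$ and $\cA'=\Y(K')$.

First assume that $\varphi$ is induced by $F$. By Proposition~\ref{prop:lift}, we may
suppose that $F$ has a graded lift $\tF$. Decompose $V$ into simple objects that are
homogeneous for $\eta$. If some $V_i$ has negative degree, apply $\rho_i$. The least
degree in $\NB(V_i)$ is negative and that in $\NB(V_i^*)$ is 0. So by
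Theorem~\ref{thm:refl}, the least degree in $\NB(\rho_iV)$ is strictly greater than that
in $\NB(V)$. As this least degree is never positive, after finitely many steps we reach a
sequence $w$ for which $wV$ is nonnegative. Now $\tF\Omega_w^{-1}$ is a graded lift of
$F\Omega_w^{-1}$. In view of Lemma~\ref{lem:tau}, we may replace $V$ by $wV$ and assume
that $w$ is empty. Let $f$ be given by Proposition~\ref{prop:descent}. As before, it is
braided if $F$ is.

The module $M(\k)$ is nonnegative for $\eta$, with head $\k$ in degree 0. The same is then
true of $Y=\tF M(\k)$. Hence $Y$ is generated by $Y_0$, and $Y_0=\k$ by
Lemma~\ref{lem:simple}(b). By Proposition~\ref{prop:descent}(a), the component of
$M(\k)=\NB(V)$ of $\eta$-degree 0 is $\k$ as well. So $\eta$ is positive. Therefore
$L^\eta=\soc L$ for all simple $L$, and (iii) follows.

On nonnegative modules, both $M(\k)$ and $M'(\k)$ represent the functor
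$X\mapsto\Hom(\k,X_0)$. So $\tF M(\k)\cong M'(\k)$, and \eqref{eq:V} gives
$F(L(V))\cong L'(V')$. Taking socles, we obtain (i).

To prove (ii), let $U$ be a simple summand of $V$ and put $L=L(U)$. By \eqref{eq:V}, there
is a nonsplit sequence $0\to L\to X\to\k\to0$. In particular, $L\not\cong\k$. Let $b$ be
the braiding on $\Y(H)$ obtained by pulling back that of $\Y(H')$ along $F$. Equipping the
three terms with the half-braidings given by $b$, we get a nonsplit sequence in
$\mathcal Z(\Y(H))$. Under \eqref{eq:fact}, the simple object $(L,b_{L,-})$ corresponds to
some $L_1\boxtimes L_2$. Since $\Ext^1(\k\boxtimes\k,L_1\boxtimes L_2)\ne0$, the K\"unneth
formula shows that $L_1$ or $L_2$ is trivial. The other factor is then isomorphic to $L$.
By Schur's lemma, $b_{L,-}$ equals $c_{L,-}$ or $\bar c_{L,-}$. The same argument applies to
$\bar b$, and $b_{L,-}\ne\bar b_{L,-}$ because $\Y(H')$ is factorizable. Hence
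$$\{b_{L,-},\,\bar b_{L,-}\}=\{c_{L,-},\,\bar c_{L,-}\},$$
which says that $F$ preserves or reverses the braiding at $L$. Restricting to lowest
components and using Proposition~\ref{prop:descent}, we obtain (ii).

\smallskip
Now assume that $w$ and $f$ are given. By Theorem~\ref{thm:refl} and Lemma~\ref{lem:tau},
we may again take $w$ to be empty. We need an equivalence $\Y(V,\cA)\to\Y(f(V),\cA')$ that
acts by $f$ on socles. We use two observations.

(1) The definition of the monoidal category $\Y(U,\cC)$ involves the braiding of $\cC$ only
through $c_{U,-}$ and $c_{-,U}$. So a monoidal equivalence $E:\cC\to\cC'$ that preserves the
braiding at $U$ induces a monoidal equivalence $\Y(U,\cC)\to\Y(E(U),\cC')$. It acts by $E$
on underlying objects and on coinvariants, and it is braided if $E$ is. This already
settles the case in which $f$ is braided.

(2) There is a braided equivalence $\overline{\Y(U,\cA)}\to\Y(U,\overline{\cA})$ that
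preserves socles, whenever $\NB(U)$ is finite dimensional. Indeed, let $N=\NB(U)\#K$.
Passing to $N^{\op}$ reverses the tensor product of comodules. Inverting half-braidings
therefore gives a braided equivalence $\overline{\Y(N)}\to\Y(N^{\op})$ that does not change
comodules. On socles, it induces the corresponding equivalence
$\overline{\cA}\to\Y(K^{\op})$. Now $N^{\op}$ is coradically graded and generated in degrees
0 and 1, so $N^{\op}=\NB(\overline U)\#K^{\op}$ for some $\overline U$. By \eqref{eq:adj} and
\eqref{eq:V}, $\overline U$ is the image of $U$. This proves (2).

By (ii), we can write $V=V_+\oplus V_-$, where $f$ preserves the braiding at $V_+$ and
reverses it at $V_-$. Comparing the two descriptions of $f(c_{V_+,V_-})$, we find that the
double braiding of $V_+$ and $V_-$ is trivial. So $V_+$, with trivial action and coaction,
is an object of $\cC=\Y(V_-,\cA)$. Moreover $\NB(V)=\NB(V_+)\ot\NB(V_-)$, whence
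$\Y(V,\cA)=\Y(V_+,\cC)$. The same statements hold for $f(V_\pm)$ and
$\cC'=\Y(f(V_-),\cA')$. By (2) and (1), we have a monoidal equivalence
$$E:\ \cC\longrightarrow\Y(V_-,\overline{\cA})\longrightarrow\cC'$$
that acts by $f$ on socles.

We claim that $E$ preserves the braiding at $V_+$. In any of these categories, the braiding
at an object with trivial action and coaction is that of the underlying category. The first
functor sends $V_+$ to $V_+$ with trivial structure, since the image is semisimple and equal
to its socle. This functor reverses braidings. So it carries the braiding of $\cC$ at $V_+$
to the reverse of the braiding of $\overline{\cA}$, that is, to the maps $c_{V_+,-}$ and
$c_{-,V_+}$ of $\cA$ on underlying objects. The second functor acts by $f$ on underlying
objects, so it carries these maps to the braiding of $\cC'$ at $f(V_+)$. This proves the
claim. Applying (1) to $E$ gives a monoidal equivalence
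$\Y(V_+,\cC)\to\Y(f(V_+),\cC')$. It acts by $f$ on socles, because coinvariants may be taken
in two stages.
\end{proof}

\begin{remark}\label{rem:limits}
It is an open problem whether every finite-dimensional pointed Hopf algebra is of Nichols
type; it includes the Andruskiewitsch-Schneider conjecture on generation in degree one (see
\cite{AA}). A positive answer would make Theorem~\ref{thm:main} valid for all of them. For a
pointed Hopf algebra with nonabelian group that is not a twist of a graded one, if there is
any, we have not even shown that simple Yetter-Drinfeld modules are classified by their
socles. A proof would have to use the characteristic. In characteristic $p$, the algebra of
functions on $\Z/p\Z$ has one-dimensional coradical but has $p$ simple Yetter-Drinfeld
modules.
\end{remark}

\section{Restricted quantum groups}\label{sec:rqg}

\noindent{\bf Pointed Hopf algebras with abelian group}\medskip

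Let $H$ be any finite-dimensional pointed Hopf algebra whose group $G$ of grouplike elements
is abelian. By Theorems~\ref{thm:twist} and \ref{thm:AG}, the simple objects of $\Y(H)$ are
labeled by the group $\Gamma=\widehat G\times G$. The self-braiding in $\Y(\k G)$ is the
quadratic form $Q(\beta,g)=\beta(g)^{-1}$. Put
$B(\lambda,\mu)=Q(\lambda\mu)Q(\lambda)^{-1}Q(\mu)^{-1}$.

The infinitesimal braiding $V$ has a basis $x_1,\dots,x_\theta$ such that, in
$\NB(V)\#\k G$, we have $\Delta(x_i)=x_i\ot1+g_i\ot x_i$ and $hx_ih^{-1}=\chi_i(h)x_i$ for
$h\in G$. The label of $\k x_i$ is $a_i=(\chi_i,g_i^{-1})$, and $q_i=Q(a_i)=\chi_i(g_i)\ne1$.
For $\lambda\in\Gamma$, let $m_i(\lambda)$ be the least $m\ge0$ such that $q_i^{m+1}=1$ or
$q_i^mB(a_i,\lambda)=1$. Then
\begin{equation}\label{eq:tau}
\tau_i(\lambda)=\lambda\,a_i^{m_i(\lambda)},
\end{equation}
and $\rho_i$ replaces $a_i$ by $a_i^{-1}$ and each other $a_j$ by $\tau_i(a_j)$. These are
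the usual reflection formulas for diagonal type (compare \cite{HY}). To check
\eqref{eq:tau}, use Radford's realization of $L(\beta,g)$ as the submodule of
$\NB(V)\#\k G$ generated by $g$. There $x_i$ acts by
$y\mapsto\beta(g_i)x_iyg_i^{-1}-yx_ig_i^{-1}$, so that
$$x_i^mgg_i^{-m}\ \longmapsto\ \big(\beta(g_i)-\chi_i(g)q_i^{-m}\big)\,
x_i^{m+1}gg_i^{-m-1}.$$
For $m\le m_i(\beta,g)$, the right side vanishes exactly when $m=m_i(\beta,g)$.

Braided equivalences $\Y(\k G)\to\Y(\k G')$ induce isometries $(\Gamma,Q)\to(\Gamma',Q')$,
and every isometry arises in this way \cite[\S8.4]{EGNO}. Thus Theorem~\ref{thm:main} has
the following consequence.

\begin{cor}\label{cor:abelian}
Let $H$ and $H'$ be finite-dimensional pointed Hopf algebras with abelian groups. The
bijections $\Gamma\to\Gamma'$ induced by braided equivalences $\Y(H)\to\Y(H')$ are precisely
the maps $f\circ\tau_w$, where $w$ is a reflection sequence and $f$ is an isometry taking the
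family $w(a_1,\dots,a_\theta)$ to $(a'_1,\dots,a'_{\theta'})$ up to order.
\end{cor}

Formula \eqref{eq:bpw} is the case in which $w$ is empty and $f$ is the isometry
$(\beta,g)\mapsto(\beta_{g,\sigma},g)$. Reflections cannot be omitted in general.

\begin{example}
Let $\theta=1$, let $G=\langle g_1\rangle$ have order 4, and let $\chi_1(g_1)=-1$. Inversion
is an isometry of $\Gamma$ taking $a_1^{-1}$ to $a_1$. So $\lambda\mapsto\tau_1(\lambda)^{-1}$
is induced by a braided autoequivalence. Choose $\lambda$ so that $B(a_1,\lambda)$ has
order 4. Then $\tau_1(\lambda)^2=\lambda^2a_1^2$, whereas $\tau_1(\lambda^2)=\lambda^2a_1$.
Unlike the correspondences \eqref{eq:bpw}, this one is not a group homomorphism.
\end{example}

\noindent{\bf The Hopf algebras $H_{r,s}$}\medskip

Fix $n\ge2$. Let $r\ne s$ be roots of unity, and let $\ell$ be the least common multiple of
their orders. Take $G=(\Z/\ell\Z)^{n-1}$ with standard generators $g_1,\dots,g_{n-1}$, and
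$$\chi_j(g_i)=\begin{cases}s,&j=i-1,\\ rs^{-1},&j=i,\\ r^{-1},&j=i+1,\\
1,&\text{otherwise.}\end{cases}$$
The corresponding $V$ is of Cartan type A$_{n-1}$. Put $H_{r,s}=\NB(V)\#\k G$. When $rs^{-1}$
has order $\ell>2$, this is the Hopf algebra denoted $H_{r,s}$ in \cite{BPW}. If in addition
the parameters satisfy the coprimality condition of \cite[Thm.~4.4]{BPW}, due to Benkart and
Witherspoon \cite{BW}, then $\ursn\cong D(H_{r,s})^{\coop}$.

\begin{thm}\label{thm:rs}
Put $q=rs^{-1}$ and $q'=r'(s')^{-1}$. The categories $\Y(H_{r,s})$ and $\Y(H_{r',s'})$ are
\begin{itemize}
\item[(a)] braided equivalent if and only if $\ell'=\ell$ and $q'=q$;
\item[(b)] monoidally equivalent if and only if $\ell'=\ell$ and $q'=q^{\pm1}$.
\end{itemize}
\end{thm}

\begin{proof}
Suppose there is a monoidal equivalence, and let $w$ and $f$ be as in Theorem~\ref{thm:main}.
Then $|\Gamma|=|\Gamma'|$, so $\ell=\ell'$. We have
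$$Q\Big(\prod_ia_i^{n_i}\Big)=q^{\sum_in_i^2-\sum_in_in_{i+1}}.$$
For $j\ne i$, the integer $m_i(a_j)$ is 1 if $|i-j|=1$, and is 0 otherwise. So $\rho_i$ acts
on the exponents as a simple reflection of type A$_{n-1}$, which preserves the quadratic form
displayed. By induction, every simple summand of $wV$ has self-braiding $q$. Conditions (i)
and (ii) now give $q'=q^{\pm1}$, and $q'=q$ if $f$ is braided.

Conversely, let $\ell=\ell'$. If $q'=q$, then $H_{r',s'}$ is a twist of $H_{r,s}$, as in
\cite[Thm.~4.12]{BPW}: the ratios $\chi_j'(g_i)/\chi_j(g_i)$ define an alternating
bicharacter of $G$, and this is the alternation of a 2-cocycle. Finally,
$H_{r,s}^{\op}\cong H_{r^{-1},s^{-1}}$. So $\Y(H_{r^{-1},s^{-1}})$ is braided equivalent to
$\overline{\Y(H_{r,s})}$, and the case $q'=q^{-1}$ follows.
\end{proof}

In particular, suppose that $\ursn$ and ${\mathfrak u}_{r',s'}({\mathfrak{sl}}_n)$ are both
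doubles as above. Then their module categories are monoidally equivalent if and only if
$r'(s')^{-1}=(rs^{-1})^{\pm1}$. For an odd prime $\ell$, the simple Yetter-Drinfeld modules of
all the $H_{r,s}$ are in bijection with one another \cite[\S4]{BPW}. Theorem~\ref{thm:rs} shows
that the categories nevertheless fall into exactly $(\ell-1)/2$ monoidal equivalence classes
and $\ell-1$ braided ones.

\end{document}
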